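\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Assumption}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\tN}{\tilde N}
\newcommand{\tes}{\hat\theta_n}
\newcommand{\ges}{\hat\gamma_n}
\newcommand{\aes}{\hat\alpha_n}
\newcommand{\ts}{\theta^\star}
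\newcommand{\cil}{\xrightarrow{\mcl}}
\newcommand{\sumj}{\sum_{j=1}^n}

\title[Misspecified L\'evy driven SDE models: general noise and sampling designs]
{Inference for misspecified ergodic L\'evy driven SDE models: general noise and the exact range of sampling designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy driven stochastic differential equation, misspecified model, Gaussian quasi-likelihood, Poisson equation, Richardson extrapolation, aliasing.}

\begin{document}

\begin{abstract}
We study Gaussian quasi-likelihood estimation of a misspecified multivariate ergodic stochastic differential equation with Wiener and jump noise, observed $n$ times with step $h_n\to0$, where $nh_n\to\infty$.
Around a step-dependent optimal parameter, the estimator is shown to be asymptotically normal at rate $\sqrt{nh_n}$ for every such design.
The coefficients may be merely measurable, the jump activity is unrestricted, and no regularity of the solution of the Poisson equation is needed.
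Around the usual optimal parameter, under smoothness and moment conditions, the limit theorem holds when $nh_n^3\to0$, and this is sharp.
For smooth coefficients, an extrapolated estimator has the same limit law as soon as $nh_n^m\to0$ for some $m$.
For every other design we construct a smooth model in which no estimator converges at any polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

Time series recorded at high frequency often show both diffusive fluctuation and jumps, and L\'evy driven stochastic differential equations (SDEs) describe the two features together.
The Gaussian quasi-likelihood (GQL) is a convenient way of fitting such equations, because it involves only the local mean and the local covariance.
For correctly specified ergodic models, the Gaussian quasi-maximum likelihood estimator (GQMLE) was analysed in \cite{Flo89,Kes97} for diffusions and in \cite{Mas13} for general L\'evy noise.

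A fitted model is rarely exact, and one then estimates the parameter $\ts$ that gives the best approximation to the truth.
Asymptotic normality around $\ts$ was proved by Uchida and Yoshida \cite{UchYos11} for diffusions.
Uehara \cite{Ueh19} proved it for scalar equations driven by a pure-jump process with Blumenthal--Getoor index below $2$ and moments of all orders.
The later work on model selection \cite{EguUeh21} and the bootstrap \cite{Ueh23} treats the same two cases separately.

Two questions have remained.
The first concerns noise with both a Wiener and a jump part.
In \cite[Remark 3.10]{Ueh19} this case is formally reduced to the existence of a $C^2$ solution of an integro-differential Poisson equation, a condition verified there only for Ornstein--Uhlenbeck processes.
The second concerns the condition $nh_n^2\to0$ on the sample size $n$ and the step $h_n$, which is imposed in \cite{Mas13,UchYos11,Ueh19,Ueh23} and still in the recent paper \cite{Che26}.
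For correctly specified diffusions, It\^o--Taylor corrections allow any polynomially decreasing step \cite{Kes97}; see \cite{AmoGlo20} for the drift of a jump diffusion.
For GQL with jumps, the corrections involve the unknown L\'evy measure, an obstacle discussed in \cite[Section 2.4]{MasMerUeh22}.
Under misspecification they also involve the unknown true coefficients.

This paper answers both questions. The data are generated by the $\R^d$-valued solution of
\begin{equation}\label{SDE}
dX_t=A(X_t)dt+B(X_t)dW_t+C(X_{t-})dZ_t,
\end{equation}
where:
\begin{itemize}
\item $W$ is a multivariate standard Wiener process;
\item $Z_t=\int_0^t\int z\tN(du,dz)$ is a multivariate pure-jump L\'evy martingale, with jump measure $N$, L\'evy measure $\nu_0$ and $\tN=N-du\,\nu_0(dz)$;
\item $X_0$, $W$ and $Z$ are independent, and $(\mcf_t)$ is their augmented natural filtration.
\end{itemize}
The matrices $B$ and $C$ may be degenerate or zero. The true local covariance is
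\[
S=BB^\top+C\Big(\int zz^\top\nu_0(dz)\Big)C^\top .
\]
We observe $X$ at $t_j=jh_n$, $0\le j\le n$. By a \emph{design} we mean any sequence with
\[
h_n\to0,\qquad T_n:=nh_n\to\infty .
\]
The working model consists of a drift $a(x,\al)$ and a positive definite local covariance $s(x,\gam)$.
The parameter $\theta=(\gam,\al)$ ranges over a bounded convex domain $\Theta=\Theta_\gam\times\Theta_\al\subset\R^p$.
The family $(a,s)$ need not contain $(A,S)$.
The setting of \cite{Ueh19} is the scalar case with $B=0$ and $s=c^2$.

\begin{table}[t]
\caption{Asymptotic normality of GQL estimators for ergodic SDEs}\label{comp}
\begin{tabular}{lllll}
\hline
Model & Noise & Centre & Design & Ref.\\ \hline
correctly specified & Wiener and jumps & $\ts$ & $nh_n^2\to0$ & \cite{Mas13}\\
misspecified & Wiener & $\ts$ & $nh_n^2\to0$ & \cite{UchYos11}\\
misspecified, scalar & pure jump, index $<2$ & $\ts$ & $nh_n^2\to0$ & \cite{Ueh19}\\
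misspecified & Wiener and jumps & $\theta_{h_n}$ & any & Theorem \ref{AN}\\
misspecified & Wiener and jumps & $\ts$ & $nh_n^3\to0$ & Corollary \ref{sharp}\\
misspecified, extrapolated & Wiener and jumps & $\ts$ & $nh_n^m\to0$, some $m$ & Theorem \ref{Rich}\\ \hline
\end{tabular}
\end{table}

Table \ref{comp} summarizes the positive results.
We first centre the GQMLE at the optimal parameter $\theta_h$ of the chain sampled with step $h$.
With this centring, the quasi-score is approximated by a single martingale that does not depend on the design.
The choice of design then matters only through the deterministic bias $\theta_h-\ts$.
Estimators computed from different subgrids share the same martingale, so a linear combination of them reduces the bias and keeps the limit variance.
One would like to reach $\ts$ at rate $\sqrt{T_n}$ for every design.
Theorem \ref{LB} shows that this is impossible, and that the last line of the table is the exact range over the class of smooth models.

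Several ingredients are classical.
Martingale approximation by a Poisson equation is used in \cite{Bha82,VerKul12}, and \cite{Ueh19} combines it with martingale representation.
That the integrands of a martingale additive functional are functions of the state belongs to the theory of \cite{CJPS80}; we give a direct proof of what we need.
The step-dependent limit of the Euler estimator for diffusions is studied in \cite{Flo89,AitMyk04}.
Extrapolation in the step is familiar from \cite{TalTub90}, and multi-step differences were used for nonparametric diffusion estimation in \cite{Sta97}.
The lower bound is a nonlinear, multiscale form of the aliasing known for linear systems at a fixed step \cite{Phi73,HanSar83}.

Section \ref{ES} states the assumptions and defines the estimator.
Section \ref{Main} presents the results in the following order:
\begin{enumerate}
\item a moment bound for the GQMLE (Theorem \ref{MB});
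\item the martingale attached to the Poisson equation (Proposition \ref{EPE});
\item asymptotic normality for every design (Theorem \ref{AN});
\item the bias and its removal (Proposition \ref{bias}, Corollary \ref{sharp} and Theorem \ref{Rich});
\item the impossibility result (Theorem \ref{LB}).
\end{enumerate}
Section \ref{EX} works out an example, and Section \ref{AP} contains the proofs.

\section{Assumptions and estimation scheme}\label{ES}

We use the following notation.
\begin{itemize}
\item $y^{\otimes2}=yy^\top$, and $M[M']$ is the sum of the entrywise products of two vectors or two matrices.
\item $h=h_n$, $\D_jY=Y_{t_j}-Y_{t_{j-1}}$ and $E_j=E[\,\cdot\,|\mcf_{t_j}]$. We write $a_j(\al)=a(X_{t_j},\al)$, and likewise $s_j(\gam)$, $V_j$, $F_j$.
\item $P_t$ is the transition semigroup of $X$. The symbols $P^x$ and $P^\pi$ refer to $X_0=x$ and to $X_0\sim\pi_0$, where $\pi_0$ is the invariant law. The symbol $P$ refers to the actual initial variable.
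\item $\|m\|_F=\sup\{|m(\vp)|:|\vp|\le F\}$ for a signed measure $m$.
\item $\lesssim$ is an inequality up to a constant independent of $n,h,t,x,\theta$.
\end{itemize}
Fix a real number $q\ge2$.

\begin{Assumption}\label{A1}
$\int(|z|^2+|z|^{2q})\nu_0(dz)<\infty$.
\end{Assumption}

\begin{Assumption}\label{A2}
The coefficients $A,B,C$ are Borel.
For every initial law, \eqref{SDE} has a pathwise unique global strong solution, which is strong Markov jointly with the increments of $(W,Z)$.
There is a Borel function $V\ge1$ such that
\[
|A|+|B|+|C|\le V,\qquad P_tV^{2q}\lesssim V^{2q}\quad(0\le t\le1).
\]
\end{Assumption}

Under Assumption \ref{A1}, this holds for Lipschitz coefficients with $V$ a multiple of $1+|x|$.

A \emph{triple} $\lam=(\lam_0,\lam_1,\lam_2)$ consists of a scalar, a vector and a symmetric matrix, each a function of $(x,\theta)$.
The working model enters through the two triples
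\[
\lam^{(1)}=(-\log\det s,\ 0,\ -s^{-1}),\qquad \lam^{(2)}=(-a^\top s^{-1}a,\ 2s^{-1}a,\ 0).
\]

\begin{Assumption}\label{A3}
The triples $\lam^{(1)},\lam^{(2)}$ are Borel in $x$ and of class $C^3$ in $\theta\in\bar\Theta$.
There is a Borel function $F\ge V^2$ such that
\[
|\p_\theta^k\lam^{(i)}_0|+V|\p_\theta^k\lam^{(i)}_1|+V^2|\p_\theta^k\lam^{(i)}_2|\le F\qquad(i=1,2,\ \ 0\le k\le3).
\]
\end{Assumption}

\begin{Assumption}\label{A4}
There are an invariant probability measure $\pi_0$, a finite Borel function $U\ge F$ and a nonincreasing integrable function $\rho:[0,\infty)\to[0,\infty)$ such that
\[
\|P_t(x,\cdot)-\pi_0\|_F\le\rho(t)U(x),\qquad \sup_{t\ge0}E[U(X_t)^q]<\infty .
\]
\end{Assumption}

Polynomial rates of ergodicity are allowed.
The law of $X_t$ tends to $\pi_0$ in total variation, so truncating $U$ gives $\pi_0(U^q)<\infty$.

Put $A_0=A$ and $S_0=S$, and for $0<h\le1$ put
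\[
A_h(x)=h^{-1}E^x[X_h-x],\qquad S_h(x)=h^{-1}E^x[(X_h-x)^{\otimes2}].
\]
The population criteria at step $h\in[0,1]$ are
\[
\G_1^h(\gam)=-\pi_0\big(\log\det s+s^{-1}[S_h]\big),\qquad
\G_2^h(\gam,\al)=\pi_0\big(a^\top s^{-1}(2A_h-a)\big).
\]
Let $\psi=(\psi_0,\psi_1,\psi_2)$ be the $\R^p$-valued triple obtained by stacking $\p_\gam\lam^{(1)}$ and $\p_\al\lam^{(2)}$. Then
\[
\Psi^h(\theta):=(\p_\gam\G_1^h,\p_\al\G_2^h)(\theta)=\pi_0\big(\psi_0+\psi_1[A_h]+\psi_2[S_h]\big).
\]

\begin{Assumption}\label{A5}
$\G_1^0$ has a unique maximizer $\gam^\star$ on $\bar\Theta_\gam$, and $\G_2^0(\gam^\star,\cdot)$ has a unique maximizer $\al^\star$ on $\bar\Theta_\al$.
The point $\ts=(\gam^\star,\al^\star)$ lies in $\Theta$, and $\Gamma:=\p_\theta\Psi^0(\ts)$ is invertible.
\end{Assumption}

This $\ts$ is the optimal parameter of \cite{Ueh19}.
For small $h$, the functions $\G_1^h$ and $\G_2^h(\gam_h,\cdot)$ also have unique maximizers $\gam_h$ and $\al_h$ (Lemma \ref{pop}).
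We write $\theta_h=(\gam_h,\al_h)$, so that $\theta_0=\ts$.

The next assumption is used only in the results that are centred at $\ts$.

\begin{Assumption}\label{A6}
Assumptions \ref{A1}--\ref{A5} hold for every $q\ge2$, with $V$ a multiple of a positive power of $1+|x|$ and $F$ of polynomial growth.
\end{Assumption}

\begin{Rem}
The hypotheses of \cite[Theorem 3.7]{Ueh19} imply Assumption \ref{A6}: take $F=U$ a multiple of a large power of $1+|x|$, and $\rho$ exponential.
Assumptions \ref{A1}--\ref{A4} ask for much less.
Suppose, for instance, that $A,B,C$ are Lipschitz, that $a$ and its parameter derivatives grow at most linearly, and that $s$, $s^{-1}$ and their parameter derivatives are bounded.
Then $V\asymp1+|x|$ and $F\asymp V^2$.
If $X$ is exponentially ergodic in $\|\cdot\|_F$, the case $q=2$ requires only $E|Z_1|^4<\infty$ and $\sup_tE|X_t|^4<\infty$.
The fourth moment of $Z$ already appears in the limit variance.
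\end{Rem}

The GQMLE $\tes=(\ges,\aes)$ is computed in two stages, as in \cite{Ueh19}, with maximizers chosen measurably.
\begin{enumerate}
\item $\ges$ maximizes over $\bar\Theta_\gam$ the function
\[
\G_{1,n}(\gam)=-\frac1{T_n}\sumj\big\{h\log\det s_{j-1}(\gam)+s_{j-1}^{-1}(\gam)[(\D_jX)^{\otimes2}]\big\}.
\]
\item $\aes$ maximizes $\G_{2,n}(\ges,\cdot)$ over $\bar\Theta_\al$, where
\[
\G_{2,n}(\gam,\al)=\frac1{T_n}\sumj a_{j-1}(\al)^\top s_{j-1}^{-1}(\gam)\big(2\D_jX-ha_{j-1}(\al)\big).
\]
\end{enumerate}
The second criterion is the weighted least squares criterion with its $\al$-free term removed.

\section{Main results}\label{Main}

\begin{Thm}\label{MB}
Under Assumptions \ref{A1}--\ref{A5}, for every design,
\[
\limsup_{n\to\infty}E\big[|\sqrt{T_n}(\tes-\theta_{h_n})|^q\big]<\infty .
\]
\end{Thm}

To describe the limit law, evaluate $\psi$ at $\ts$ and set
\[
g=\psi_0+\psi_1[A]+\psi_2[S],\qquad \beta=\psi_1B,\qquad
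\kappa(x,z)=\psi_1(x)[C(x)z]+\psi_2(x)[(C(x)z)^{\otimes2}].
\]
The function $g$ carries the misspecification: it vanishes for a correctly specified model.
Since $|g|\lesssim F$ and $\pi_0(g)=\Psi^0(\ts)=0$, the function
\[
f(x)=\int_0^\infty P_tg(x)\,dt
\]
is well defined and satisfies $|f|\lesssim U$.
We do not need $f$ to be continuous.

\begin{Prop}\label{EPE}
Under Assumptions \ref{A1}--\ref{A5},
\[
M^f_t:=f(X_t)-f(X_0)+\int_0^tg(X_u)du
\]
is a square-integrable martingale under $P$ and under $P^\pi$. The limit
\begin{equation}\label{H}
H(x):=\lim_{t\downarrow0}t^{-1}E^x[f(X_t)W_t^\top]
\end{equation}
exists in $L^2(\pi_0)$, and for each $t$, $P^\pi$-almost surely,
\begin{equation}\label{rep}
M^f_t=\int_0^tH(X_u)dW_u+\int_0^t\!\!\int\big\{f(X_{u-}+C(X_{u-})z)-f(X_{u-})\big\}\tN(du,dz).
\end{equation}
If $B=0$, then $H=0$. If $f\in C^2$, then $H=(\p_xf)B$.
\end{Prop}

Define
\[
M^0_t=\int_0^t\beta(X_u)dW_u+\int_0^t\!\!\int\kappa(X_{u-},z)\tN(du,dz),\qquad M=M^0+M^f .
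\]

\begin{Thm}\label{AN}
Under Assumptions \ref{A1}--\ref{A5} with $q=2$, for every design,
\begin{equation}\label{lin}
\sqrt{T_n}(\tes-\theta_{h_n})=-\Gamma^{-1}\frac{M_{T_n}}{\sqrt{T_n}}+o_p(1)\cil N(0,\V),\qquad \V:=\Gamma^{-1}\Sigma(\Gamma^{-1})^\top,
\end{equation}
where
\begin{equation}\label{Sig}
\Sigma=\int(\beta+H)^{\otimes2}d\pi_0+\iint\big\{\kappa(x,z)+f(x+C(x)z)-f(x)\big\}^{\otimes2}\nu_0(dz)\pi_0(dx).
\end{equation}
\end{Thm}

\begin{Rem}
The function $H$ takes the place of the derivative required by Condition A of \cite[Remark 3.10]{Ueh19}, so that condition is unnecessary.
In the scalar pure-jump case, $f=(-2f_1,2f_2)$ in the notation of \cite[Proposition 3.5]{Ueh19}.
Our formulas then agree with those displayed in the arXiv version of that paper, except that $f_1$ and the off-diagonal blocks of $\Gamma$ and $\Sigma$ have the opposite sign there.
\end{Rem}

We turn to the bias.
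Let $\mcc^k$ be the class of $C^k$ functions on $\R^d$ whose derivatives of orders $0,\dots,k$ have polynomial growth.
Let $\mcl^1$ be the class of functions with $|\vp(x)-\vp(y)|\le K(1+|x|+|y|)^K|x-y|$ for some $K$, and let $\mcl^2$ be the class of differentiable functions with gradient in $\mcl^1$.
Write $\iota(x)=x$, and let
\[
\mca\vp=\p_x\vp[A]+\tfrac12\p_x^2\vp[BB^\top]+\int\big\{\vp(\cdot+Cz)-\vp-\p_x\vp[Cz]\big\}\nu_0(dz)
\]
act entrywise. For an integer $k\ge1$ we consider the following condition.

\medskip
\noindent\textbf{Condition S$_k$.}
$A,B,C\in\mcc^{2k}$. The triples $\lam^{(1)},\lam^{(2)}$ are $C^{k+1}$ in $\theta$, and these derivatives have polynomial growth in $x$, uniformly in $\theta$.

\begin{Prop}\label{bias}
Suppose that Assumption \ref{A6} holds, and let $\psi_1,\psi_2$ be evaluated at $\ts$.
\begin{enumerate}
\item If $\psi_1,\psi_2\in\mcl^1$, then $\theta_h-\ts=O(\sqrt h)$.
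\item If $A,S\in\mcl^2$, or if $A,S\in\mcl^1$ and $\psi_1,\psi_2\in\mcl^2$, then $\theta_h-\ts=O(h)$.
\item Under Condition S$_k$, the map $h\mapsto\theta_h$ is $C^k$ on some interval $[0,h_1]$. Its derivative at $0$ is
\[
\mathfrak b=-\tfrac12\Gamma^{-1}\pi_0\Big(\psi_1[\mca A]+\psi_2\big[\mca S+2\mca(\iota A^\top)-2\iota(\mca A)^\top\big]\Big).
\]
\end{enumerate}
\end{Prop}

\begin{Cor}\label{sharp}
Suppose that Assumption \ref{A6} holds.
\begin{enumerate}
\item If $nh_n^2\to0$ in case (1) of Proposition \ref{bias}, or $nh_n^3\to0$ in case (2), then
\begin{equation}\label{star}
\sqrt{T_n}(\tes-\ts)\cil N(0,\V),
\end{equation}
with convergence of all moments. Moreover, for every $L>0$ there is $C_L$ such that $\sup_nP(\sqrt{T_n}|\tes-\ts|>r)\le C_Lr^{-L}$ for all $r>0$.
\item Assume Condition S$_1$. If $\sqrt{nh_n^3}\to c<\infty$, then $\sqrt{T_n}(\tes-\ts)\cil N(c\,\mathfrak b,\V)$.
If $nh_n^3\to\infty$, then $h_n^{-1}(\tes-\ts)\to\mathfrak b$ in probability.
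Thus, when $\mathfrak b\ne0$, \eqref{star} holds if and only if $nh_n^3\to0$.
\end{enumerate}
\end{Cor}

The hypotheses of \cite{Ueh19} give $A,S\in\mcl^2$.
Hence the tail estimate and the asymptotic normality proved there hold under $nh_n^3\to0$, without the restriction on the Blumenthal--Getoor index.
Under the old condition $nh_n^2\to0$, case (1) requires no continuity of the true coefficients.

To go beyond $nh_n^3\to0$, let $\hat\theta_{n,l}$ be the GQMLE computed from the subsample $(X_{jlh_n})_{0\le j\le\lfloor n/l\rfloor}$ with step $lh_n$. Define
\[
\tilde\theta_n^{(k)}=\sum_{l=1}^k(-1)^{l-1}\binom kl\hat\theta_{n,l}.
\]
For example, $\tilde\theta_n^{(2)}=2\hat\theta_{n,1}-\hat\theta_{n,2}$.
No knowledge of $A,B,C$ or $\nu_0$ is used.

\begin{Thm}\label{Rich}
Suppose that Assumption \ref{A6} and Condition S$_k$ hold, and that $nh_n^{2k+1}\to0$. Then
\[
\sqrt{T_n}(\tilde\theta_n^{(k)}-\ts)\cil N(0,\V),
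\]
with convergence of all moments. The matrix $\V$ is that of Theorem \ref{AN}, for every $k$.
\end{Thm}

Call a data-generating process \emph{smooth}, relative to a working model, if Assumption \ref{A6} and all the Conditions S$_k$ hold.
If $nh_n^m\to0$ for some $m$, Theorem \ref{Rich} with $2k+1\ge m$ gives one estimator that works for all smooth processes.
Our last result is the converse.

\begin{Thm}\label{LB}
Consider a design for which there is no $m$ with $nh_n^m\to0$.
Let $d=2$, and take the working model
\[
a(x,\al)=-\al x,\qquad s(x,\gam)=\gam I_2,\qquad (\gam,\al)\in(1,20)\times(1/2,2).
\]
For every sequence of estimators $\check\al_n=\check\al_n(X_{t_0},\dots,X_{t_n})$ there is a smooth data-generating process, not depending on $n$, such that
\[
\limsup_{n\to\infty}P\big(|\check\al_n-\al^\star|\ge T_n^{-\ep}\big)\ge\frac12\qquad\text{for every }\ep>0 .
\]
The process can be chosen stationary and exponentially ergodic, with globally Lipschitz coefficients.
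\end{Thm}

Consequently, $\sqrt{T_n}$-consistent estimation of $\ts$ is possible for all smooth processes and working models if and only if $nh_n^m\to0$ for some $m$.

\begin{Rem}
The processes in Theorem \ref{LB} have $B=0$ and vector-valued jump noise.
We do not know whether the same boundary holds within the narrower classes with scalar noise or with nondegenerate $B$.
Nor do we claim that the exponent $2k+1$ is optimal among all estimators under Condition S$_k$ for a fixed $k$.
\end{Rem}

\section{An example}\label{EX}

In the model simulated in \cite[Section 4]{Ueh19}, the bias can be computed exactly. There
\[
dX_t=-\tfrac12X_tdt+dZ_t,\qquad a(x,\al)=\al(1-x),\qquad s(x,\gam)=\frac{\gam^2}{1+x^2},
\]
and the noise is centred with unit variance.
We may add a Wiener part, keeping the total variance equal to one.
Suppose that Assumption \ref{A6} holds, and let $m_i$ be the $i$-th moment of $\pi_0$, so that $m_1=0$ and $m_2=1$.
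We have
\[
A_h(x)=-\frac{1-e^{-h/2}}{h}x,\qquad S_h(x)=\frac{(1-e^{-h/2})^2x^2+1-e^{-h}}{h}.
\]
Solving $\Psi^h=0$ gives
\[
\gam_h^2=\frac{(1+m_4)(1-e^{-h/2})^2+2(1-e^{-h})}{h},\qquad
\al_h=\frac{1-e^{-h/2}}{h/2}\,\al^\star,\qquad
\al^\star=\frac{1-m_3+m_4}{2(3-2m_3+m_4)}.
\]
Since $m_3^2\le m_4$, we have $\al^\star>0$.
The drift component of $\mathfrak b$ is $-\al^\star/4\ne0$, so $nh_n^3\to0$ is necessary for \eqref{star} in this model.
One extrapolation step gives $2\al_h-\al_{2h}=\al^\star(1-h^2/12+O(h^3))$.
More generally, no Taylor coefficient of $h\mapsto\al_h$ vanishes.
The proof of Theorem \ref{Rich} therefore shows that $nh_n^{2k+1}\to0$ is necessary for its conclusion, for every $k$.

\section{Appendix}\label{AP}

Assumptions \ref{A1}--\ref{A5} are in force, except in the proof of Theorem \ref{LB}, where they are verified.
We may assume $h\le1\le T_n$.
The arguments use only that the step tends to $0$ and the time span to $\infty$, so they apply also to subsequences and to the subsamples defining $\hat\theta_{n,l}$.

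It\^o's formula gives
\begin{equation}\label{AS}
A_h=\frac1h\int_0^hP_tA\,dt,\qquad S_h=\frac1h\int_0^h(P_tS+D_t+D_t^\top)dt,\qquad D_t(x):=E^x[(X_t-x)A(X_t)^\top].
\end{equation}
The required integrability follows from the first part of the next lemma.

\begin{Lem}\label{small}
\begin{enumerate}
\item For $t\le1$ and $2\le k\le2q$, we have $E^x|X_t-x|^k\lesssim tV^k(x)$.
Moreover, $|A_h|\lesssim V$, $|S_h|\lesssim V^2$ and $|D_t|\lesssim\sqrt t\,V^2$.
\item If $\vp\in L^2(\pi_0)$, then $E^\pi|\vp(X_t)-\vp(X_0)|^2\to0$ as $t\downarrow0$.
If $|\vp|\lesssim V^i$ with $i\in\{1,2\}$, then
\[
E^\pi\big[(F/V^i)^2(X_0)\,|\vp(X_t)-\vp(X_0)|^2\big]\to0 .
\]
\item $(F/V)|A_h-A|+(F/V^2)|S_h-S|\to0$ in $L^2(\pi_0)$ as $h\downarrow0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Jensen's inequality gives $P_tV^k\lesssim V^k$ for $0\le k\le2q$.
The Burkholder and Kunita inequalities \cite[Section 4.4]{App09} bound $E^x|X_t-x|^k$ by a multiple of $\int_0^tP_uV^k(x)du$.
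The remaining bounds follow from this and the Cauchy--Schwarz inequality.

(2) The first claim holds for bounded continuous $\vp$, by right continuity of the paths.
It extends to $L^2(\pi_0)$ by density and stationarity.
For the second claim, note that $\vp\in L^2(\pi_0)$, because $V^2\le F$.
The contribution of $\{F(X_0)\le R\}$ tends to zero by the first claim.
Since $E^x|\vp(X_t)-\vp(x)|^2\lesssim V^{2i}(x)$, the contribution of the complement is $\lesssim\pi_0(F^21_{\{F>R\}})$.
Let $R\to\infty$.

(3) Apply (2) to $A$ and $S$ in \eqref{AS}, and use the bound on $D_t$.
\end{proof}

\begin{Lem}\label{pop}
As $h\downarrow0$, $\G_i^h\to\G_i^0$ in $C^3(\bar\Theta)$.
There is $\chi>0$ such that, for all small $h$, the point $\theta_h$ is uniquely defined, lies in $\Theta$, and satisfies on $\bar\Theta$
\begin{equation}\label{quad}
\G_1^h(\gam)-\G_1^h(\gam_h)\le-\chi|\gam-\gam_h|^2,\qquad
\G_2^h(\gam_h,\al)-\G_2^h(\gam_h,\al_h)\le-\chi|\al-\al_h|^2 .
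\end{equation}
Moreover, $\Psi^h(\theta_h)=0$ and $\theta_h\to\ts$.
\end{Lem}

\begin{proof}
The convergence in $C^3$ follows from Assumption \ref{A3} and Lemma \ref{small}(3).
The matrix $\Gamma$ is block triangular and invertible.
Its diagonal blocks are Hessians at interior maxima, so they are negative definite.

Hence there is a ball around $\gam^\star$ on which the Hessian of $\G_1^h$ is uniformly negative definite for small $h$.
Outside this ball, $\G_1^h$ stays below $\G_1^h(\gam^\star)$ by a fixed amount.
All maximizers of $\G_1^h$ converge to $\gam^\star$, by uniform convergence.
The maximizer is therefore unique and interior.
Taylor's formula gives the first inequality in the ball, and boundedness of $\Theta$ gives it outside.
The same argument applies to $\G_2^h(\gam_h,\cdot)$, which converges to $\G_2^0(\gam^\star,\cdot)$ in $C^2$.
\end{proof}

For a triple $\lam$, put
\[
\ell_j(\lam)=h\lam_0(X_{t_{j-1}})+\lam_1(X_{t_{j-1}})[\D_jX]+\lam_2(X_{t_{j-1}})[(\D_jX)^{\otimes2}],\qquad
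\lam^{[h]}=\lam_0+\lam_1[A_h]+\lam_2[S_h].
\]
Then $\G_{i,n}=T_n^{-1}\sum_j\ell_j(\lam^{(i)})$, and
\[
d_j(\lam):=\ell_j(\lam)-h\lam^{[h]}(X_{t_{j-1}})
\]
is a martingale difference sequence.

\begin{Lem}\label{unif}
The variable $\zeta_n:=\max_{i=1,2}\max_{k\le2}\sup_\theta|\p_\theta^k(\G_{i,n}-\G_i^h)|$ satisfies $\|\zeta_n\|_{L^q(P)}\lesssim T_n^{-1/2}$.
\end{Lem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^{p+2}(\Theta)$.
We use Pinelis' form of the Rosenthal inequality \cite[Proposition 2.1 and Theorem 4.1]{Pin94}: martingale differences $e_j$ with values in this space satisfy, for $q\ge2$,
\begin{equation}\label{Pin}
E\Big\|\sum_je_j\Big\|^q\lesssim\sum_jE\|e_j\|^q+E\Big[\Big(\sum_jE\big[\|e_j\|^2\,\big|\,\text{past}\big]\Big)^{q/2}\Big].
\end{equation}
Sobolev's inequality on $\Theta$ reads $\sup|\vp|\lesssim\|\vp\|+\|\p_\theta\vp\|$.
It thus suffices to consider a partial derivative $\lam$ of $\lam^{(i)}$ of order at most $3$, and to show that both terms in
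\[
\sumj\ell_j(\lam)-T_n\pi_0(\lam^{[h]})=\sumj d_j(\lam)+h\sumj\bar\lam(X_{t_{j-1}}),\qquad\bar\lam:=\lam^{[h]}-\pi_0(\lam^{[h]}),
\]
have $\|\cdot\|$-norm of order $\sqrt{T_n}$ in $L^q(P)$.

For the first term, Assumption \ref{A3} gives
\[
\|d_j(\lam)\|\lesssim F_{j-1}\big(h+|\D_jX|/V_{j-1}+|\D_jX|^2/V_{j-1}^2\big).
\]
By Lemma \ref{small}(1), $E_{j-1}\|d_j(\lam)\|^k\lesssim hF_{j-1}^k$ for $k\in\{2,q\}$.
By Minkowski's inequality, the right side of \eqref{Pin} is then $\lesssim T_n+T_n^{q/2}$.

For the second term, let $L=\lceil1/h\rceil$ and $\tau=Lh\in[1,2]$.
Split the indices into $L$ residue classes, each with at most $T_n+1$ elements.
Since $|\lam^{[h]}|\lesssim F$, the function $G=\sum_{l\ge0}P_{l\tau}\bar\lam$ satisfies $|G|\lesssim U$.
It also satisfies $G-P_\tau G=\bar\lam$ wherever $P_\tau U<\infty$.
Let $Y_0,Y_1,\dots$ be the values of $X$ along one residue class. Almost surely,
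\[
\sum_{l=0}^{J-1}\bar\lam(Y_l)=G(Y_0)-G(Y_J)+\sum_{l=1}^J\{G(Y_l)-P_\tau G(Y_{l-1})\}.
\]
The last sum consists of martingale differences whose norms are bounded in $L^q(P)$.
By \eqref{Pin}, each class contributes $O(\sqrt{T_n})$.
As $hL\le2$, the claim follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{MB}.}
By \eqref{quad} and the mean value theorem,
\[
0\le\G_{1,n}(\ges)-\G_{1,n}(\gam_h)\le-\chi|\ges-\gam_h|^2+\zeta_n|\ges-\gam_h| .
\]
Hence $|\ges-\gam_h|\le\zeta_n/\chi$.
The gradient of $\al\mapsto\G_{2,n}(\ges,\al)-\G_2^h(\gam_h,\al)$ is bounded by a multiple of $\zeta_n+|\ges-\gam_h|$.
The same argument then gives $|\aes-\al_h|\lesssim\zeta_n$.
Lemma \ref{unif} completes the proof. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{EPE}.}
By Fubini's theorem,
\begin{equation}\label{pois}
P_tf(x)+\int_0^tP_ug(x)du=f(x)\qquad\text{whenever }P_tU(x)<\infty .
\end{equation}
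Together with $|f|+|g|\lesssim U$, this gives the martingale property and square integrability.

From now on we work under $P^\pi$ with a c\`adl\`ag version of $M^f$.
The filtration is generated by $X_0$, $W$ and $Z$, and $M_0^f=0$.
The martingale representation theorem \cite[Theorem III.4.34]{JacShi03} provides square-integrable predictable integrands $\eta,\eta'$ with
\[
M^f_t=\int_0^t\eta_udW_u+\int_0^t\!\!\int\eta'_u(z)\tN(du,dz).
\]

\emph{The Wiener integrand.}
Put $H_t(x)=t^{-1}E^x[M^f_tW_t^\top]$. The Markov property gives
\[
H_t(X_u)=t^{-1}E^\pi\big[(M^f_{u+t}-M^f_u)(W_{u+t}-W_u)^\top\big|\mcf_u\big]
=E^\pi\Big[\frac1t\int_u^{u+t}\eta_vdv\Big|\mcf_u\Big].
\]
As $t\downarrow0$, the averages on the right converge to $\eta_u$ in $L^2([0,T]\times\Omega)$, for every $T$.
So do their conditional expectations, because $\eta$ is adapted.
By stationarity, $H_t$ is then Cauchy in $L^2(\pi_0)$, and its limit $H$ satisfies $\eta_u=H(X_u)$ almost everywhere.
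Finally,
\[
H_t(x)-t^{-1}E^x[f(X_t)W_t^\top]=t^{-1}E^x\Big[\int_0^tg(X_u)du\,W_t^\top\Big]
\]
has $L^2(\pi_0)$-norm $O(\sqrt t)$. This proves \eqref{H}.

\emph{The jump integrand.}
The process $Y_t=f(X_0)+M^f_t-\int_0^tg(X_u)du$ is a c\`adl\`ag version of $f(X_t)$.
Let $\tau\le t$ be a stopping time.
Almost surely, $P_{t-\tau}U(X_\tau)=E^\pi[U(X_t)|\mcf_\tau]<\infty$.
Optional sampling, the strong Markov property and \eqref{pois} give
\[
Y_\tau=E^\pi\Big[f(X_t)+\int_\tau^tg(X_u)du\Big|\mcf_\tau\Big]=f(X_\tau).
\]
The predictable set $\{(\omega,u):Y_{u-}\ne f(X_{u-})\}$ is $P^\pi\otimes du$-null.
By the compensation formula, it almost surely contains no jump time of $Z$.
These jump times are exhausted by countably many stopping times.
Hence, at every atom $(u,z)$ of $N$,
\[
\eta'_u(z)=Y_u-Y_{u-}=f(X_{u-}+C(X_{u-})z)-f(X_{u-}).
\]
The two outer expressions are predictable, so they agree $P^\pi\otimes du\otimes\nu_0$-almost everywhere.
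This proves \eqref{rep}.

If $B=0$, then $X$ is independent of $W$, and \eqref{H} gives $H=0$.
If $f\in C^2$, It\^o's formula identifies the continuous martingale part of $f(X)$ as $\int(\p_xf)B(X_u)dW_u$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{AN}.}
Write $\psi^h=\psi(\cdot,\theta_h)$ and $g_h=(\psi^h)^{[h]}$.
Then $|g_h|\lesssim F$ and $\pi_0(g_h)=\Psi^h(\theta_h)=0$.
Assumption \ref{A3} and Lemmas \ref{small}(3) and \ref{pop} show that $g_h\to g$ in $L^2(\pi_0)$.
We have to control
\[
R_J:=\sum_{j=1}^J\ell_j(\psi^h)-M_{t_J}.
\]
Steps 1--3 are carried out under $P^\pi$, one coordinate at a time.

\emph{Step 1: one increment.} We claim that
\begin{equation}\label{one}
E^\pi|d_1(\psi^h)-M^0_h|^2=o(h).
\end{equation}
Put $\phi_i=\psi_i^h(X_0)$ and $Y_t=X_t-X_0$. By It\^o's formula, $\ell_1(\psi^h)=I+I'$, where
\begin{align*}
I&=\int_0^h\big\{\phi_0+(\phi_1+2\phi_2Y_t)[A(X_t)]+\phi_2[S(X_t)]\big\}dt,\\
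I'&=\int_0^h(\phi_1+2\phi_2Y_t)^\top B(X_t)dW_t
+\int_0^h\!\!\int\big\{(\phi_1+2\phi_2Y_{t-})[C(X_{t-})z]+\phi_2[(C(X_{t-})z)^{\otimes2}]\big\}\tN(dt,dz).
\end{align*}
Lemma \ref{small}(1) and the Cauchy--Schwarz inequality give $E^x[|Y_t|^2V^2(X_t)]\lesssim\sqrt t\,V^4(x)$. Therefore
\begin{equation}\label{Y}
E^\pi\big[|\phi_2|^2|Y_t|^2V^2(X_t)\big]\lesssim\sqrt t\,\pi_0(F^2).
\end{equation}
It follows that $E^\pi|I|^2\lesssim h^2$.
Since $d_1(\psi^h)-I'=I-E^\pi[I|\mcf_0]$, we may replace $d_1(\psi^h)$ by $I'$.

We now modify $I'$ three times, and estimate the second moment of each change by the isometry.
\begin{itemize}
\item Deleting the terms containing $Y$ costs $O(h^{3/2})$, by \eqref{Y}.
\item Evaluating $B$ and $C$ at $X_0$ costs $o(h)$, by Lemma \ref{small}(2) applied to $B$, $C$ and $C\otimes C$.
\item Replacing $\theta_h$ by $\ts$ costs $O(h|\theta_h-\ts|^2)=o(h)$, by Assumption \ref{A3}.
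\end{itemize}
The result is $\beta(X_0)W_h+\int_0^h\int\kappa(X_0,z)\tN(dt,dz)$.
The functions $\psi_1B$, $\psi_1C$ and $C^\top\psi_2C$ belong to $L^2(\pi_0)$.
By the first part of Lemma \ref{small}(2), the result therefore differs from $M^0_h$ by $o(h)$ in second moment.
This proves \eqref{one}.

\emph{Step 2: the remainder.}
Put $\bar g_h=h^{-1}\int_0^hP_tg\,dt$ and $r_h=g_h-\bar g_h$. Then
\begin{align*}
R_J={}&\sum_{j=1}^J\big\{d_j(\psi^h)-\D_jM^0\big\}+\sum_{j=1}^J\Big\{h\bar g_h(X_{t_{j-1}})-\int_{t_{j-1}}^{t_j}g(X_t)dt\Big\}\\
&+h\sum_{j=1}^Jr_h(X_{t_{j-1}})+f(X_0)-f(X_{t_J}).
\end{align*}
The first two sums consist of stationary martingale differences.
Their second moments are $J\cdot o(h)$ and $O(Jh^2)$.

Write $\|\cdot\|_2$ for the norm of $L^2(\pi_0)$.
We have $\|r_h\|_2\to0$, since $g_h$ and $\bar g_h$ both tend to $g$.
Both $g_h$ and $g$ are centred and $\lesssim F$, so $|P_tr_h|\lesssim\rho(t)U$.
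The second moment of the third sum is thus at most
\[
2Jh^2\sum_{l\ge0}\|r_h\|_2\|P_{lh}r_h\|_2\lesssim t_J\|r_h\|_2\Big(h\rho(0)+\int_0^\infty\rho(t)dt\Big).
\]
Altogether, uniformly in $J$,
\begin{equation}\label{R}
E^\pi|R_J|^2\lesssim1+o(1)\,t_J\qquad(h\downarrow0).
\end{equation}

\emph{Step 3: the martingale.}
The value $X_l$ at an integer time, together with the noise increments on $[l,l+1]$, forms a stationary Markov chain.
It is ergodic by Assumption \ref{A4}, and $M_{l+1}-M_l$ is a function of its $l$-th state.
We apply the central limit theorem for stationary ergodic square-integrable martingale differences \cite[Theorem 18.3]{Bil99}, with the Cram\'er--Wold device.
Since $M_T-M_{\lfloor T\rfloor}$ is bounded in $L^2$, we obtain
\[
T^{-1/2}M_T\cil N(0,E^\pi[M_1^{\otimes2}]).
\]
By \eqref{rep} and the isometry, $E^\pi[M_1^{\otimes2}]=\Sigma$.

\emph{Step 4: the initial law.}
Fix $t^*\ge1$, and let $J=\lceil t^*/h\rceil$.
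Under $P$, the variables $R_J$ and $M_{t_J}$ remain bounded in $L^1$ as $n\to\infty$, because $E_{j-1}|d_j(\psi^h)|^2\lesssim hF_{j-1}^2$ and $|g_h|+|g|+|f|\lesssim U$.
By the Markov property, the $P$-law of $(R_n-R_J,\,M_{T_n}-M_{t_J})$ is within $\rho(t^*)E[U(X_0)]$, in total variation, of the $P^\pi$-law of $(R_{n-J},\,M_{t_{n-J}})$.
Let $n\to\infty$ and then $t^*\to\infty$.
By \eqref{R} and Step 3, under $P$,
\[
R_n=o_p(\sqrt{T_n}),\qquad T_n^{-1/2}M_{T_n}\cil N(0,\Sigma).
\]

\emph{Step 5: the estimator.}
Let $\Psi_n=(\p_\gam\G_{1,n},\p_\al\G_{2,n})$, so that $T_n\Psi_n(\theta_h)=M_{T_n}+R_n$.
By Theorem \ref{MB} and Lemma \ref{pop}, $\tes\to\ts$ in probability.
With probability tending to one, $\tes$ is interior and
\[
0=\Psi_n(\tes)=\Psi_n(\theta_h)+\Big(\int_0^1\p_\theta\Psi_n\big(\theta_h+u(\tes-\theta_h)\big)du\Big)(\tes-\theta_h).
\]
The matrix in parentheses tends to $\Gamma$ in probability, by Lemmas \ref{pop} and \ref{unif}.
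This proves \eqref{lin}. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{bias}.}
Under Assumption \ref{A6}, $\pi_0$ has all moments, and Lemma \ref{small}(1) holds for every $k\ge2$.
Also $|E^x[X_t-x]|\lesssim tV(x)$.
In this proof, $O(\cdot)$ allows a factor of polynomial growth in $x$.
The definitions of the classes and Taylor's formula give
\begin{equation}\label{LL}
E^x|\vp(X_t)-\vp(x)|^2=O(t)\quad(\vp\in\mcl^1),\qquad P_t\vp(x)-\vp(x)=O(t)\quad(\vp\in\mcl^2).
\end{equation}
Moreover, $D_t=O(\sqrt t)$ always, and $D_t=O(t)$ if $A\in\mcl^1$.

(1) and (2). Expanding $\Psi^h(\theta_h)=0$ around $\ts$ gives $|\theta_h-\ts|\lesssim|\Psi^h(\ts)|$. By \eqref{AS},
\[
\Psi^h(\ts)=\frac1h\int_0^h\pi_0\big(\psi_1[P_tA-A]+\psi_2[P_tS-S]+2\psi_2[D_t]\big)dt .
\]
It remains to estimate $I_t=\pi_0(\phi\,(P_t\vp-\vp))$, where $\phi$ is an entry of $\psi_1$ or $\psi_2$, and $\vp$ is an entry of $A$ or $S$.
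If $\vp\in\mcl^2$, then $I_t=O(t)$ by \eqref{LL}.
Otherwise we use stationarity to move the increment onto $\phi$:
\begin{align*}
I_t&=-E^\pi\big[\{\phi(X_t)-\phi(X_0)\}\vp(X_t)\big]\\
&=-\pi_0\big(\vp\,(P_t\phi-\phi)\big)-E^\pi\big[\{\phi(X_t)-\phi(X_0)\}\{\vp(X_t)-\vp(X_0)\}\big].
\end{align*}
The first line is $O(\sqrt t)$ if $\phi\in\mcl^1$.
The second is $O(t)$ if $\phi\in\mcl^2$ and $\vp\in\mcl^1$.

(3) The jump part of $\mca\vp(x)$ equals
\[
\int\!\!\int_0^1(1-u)\,\p_x^2\vp(x+uC(x)z)[(C(x)z)^{\otimes2}]\,du\,\nu_0(dz).
\]
Differentiating under the integral shows that $\mca$ maps $\mcc^{m+2}$ into $\mcc^m$ for $m\le2k$.
Let $\vp\in\mcc^{2k}$. By Dynkin's formula, $t\mapsto P_t\vp(x)$ is $C^k$ on $[0,1]$.
Its derivatives are $P_t\mca^i\vp(x)$, and they have polynomial growth uniformly in $t$.

Apply this to $A$, $S$ and $\iota A^\top$, noting that $D_t=P_t(\iota A^\top)-\iota(P_tA)^\top$.
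Substitute $t=uh$ in \eqref{AS}.
By dominated convergence, the derivatives $\p_h^i\p_\theta^j\Psi^h(\theta)$, $i,j\le k$, exist and are continuous on $[0,1]\times\Theta$.
Extend $\Psi^h$ to $h<0$ by its Taylor polynomial of order $k$ in $h$, and apply the implicit function theorem at $(0,\ts)$.
Since $\theta_h\to\ts$, the implicit function coincides with $\theta_h$ for small $h\ge0$.
Its derivative at $0$ is $-\Gamma^{-1}\p_h\Psi^h(\ts)|_{h=0}$, which equals $\mathfrak b$ by \eqref{AS}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{sharp}.}
We have $\sqrt{T_nh}=\sqrt{nh^2}$ and $h\sqrt{T_n}=\sqrt{nh^3}$.
The limit statements follow from Theorem \ref{AN} and Proposition \ref{bias}.
In (1), Theorem \ref{MB} bounds $\sqrt{T_n}(\tes-\ts)$ in every $L^q$; finitely many initial indices cause no difficulty because $\Theta$ is bounded.
This gives the convergence of moments and, by Markov's inequality, the tail estimate.
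The equivalence in (2) follows by passing to subsequences along which $nh_n^3$ converges in $[0,\infty]$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Rich}.}
The $l$-th subsample has time span $T_{n,l}\in(T_n-lh,T_n]$, so $M_{T_n}-M_{T_{n,l}}=O_p(1)$.
By \eqref{lin}, for each $l\le k$,
\[
\sqrt{T_n}(\hat\theta_{n,l}-\theta_{lh})=-\Gamma^{-1}M_{T_n}/\sqrt{T_n}+o_p(1).
\]
The weights $(-1)^{l-1}\binom kl$ sum to one. Hence
\[
\sqrt{T_n}(\tilde\theta_n^{(k)}-\ts)=-\Gamma^{-1}\frac{M_{T_n}}{\sqrt{T_n}}-\sqrt{T_n}\sum_{l=0}^k(-1)^l\binom kl\theta_{lh}+o_p(1).
\]
The sum is a $k$-th order finite difference of the $C^k$ map $h\mapsto\theta_h$, so it is $O(h^k)$.
Since $\sqrt{T_n}h^k=\sqrt{nh^{2k+1}}\to0$, the limit law follows.
Theorem \ref{MB}, applied to each subsample, gives the convergence of moments. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{LB}.}
We construct processes indexed by sign sequences $\xi\in\{-1,1\}^{\mathbb N}$.
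Reversing the $k$-th sign will change $\al^\star$ but not the law of the sample of a certain size $n_k$.

\emph{Step 1: the construction.}
For every $m$, the sequence $T_nh_n^m$ is unbounded, since otherwise $nh_n^{m+2}\to0$.
We can therefore choose $n_1<n_2<\cdots$ such that
\[
\ep_k:=h_{n_k}\le2^{-k}/100,\qquad T_{n_k}\ge\ep_k^{-k^2}.
\]
Fix a nonzero smooth function $\Lambda:\R\to[0,1]$ with support in $(1,2)$. For $x=(x_1,x_2)$, set
\[
\phi_\xi(x)=\sum_{k\ge1}\xi_k\ep_k^{k+1}\Lambda(2^kx_2)\sin(2\pi x_1/\ep_k),\qquad v_\xi=\frac1{1+\phi_\xi}.
\]
The summands are supported in disjoint horizontal strips.
A derivative of order $m$ of the $k$-th summand is $O(\ep_k^{k+1-m})$.
Thus $v_\xi$ is smooth and all its derivatives are bounded.
Also $|v_\xi-1|\le1/100$ and $|\p_{x_1}v_\xi|\le1/10$.
Let $\Phi_t^\xi$ be the flow of the vector field $(v_\xi,0)$.

Let $\pi_0$ have density $\varrho(x)=\frac18e^{-|x_1|/2}1_{(-1,1)}(x_2)$. Let $\mu_\xi$ have density
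\[
\varrho+\p_{x_1}(v_\xi\varrho)=\varrho\,\big(1+\p_{x_1}v_\xi-\tfrac12\operatorname{sgn}(x_1)v_\xi\big).
\]
This function lies between $\varrho/4$ and $2\varrho$ and has integral one.
So $\mu_\xi$ is a probability measure with all moments; denote its mean by $\bar\mu_\xi$.

The process $X$ starts from $\pi_0$ and follows the flow $\Phi^\xi$.
At the times of a unit-rate Poisson process it is redrawn independently from $\mu_\xi$.
It solves \eqref{SDE} with the Lipschitz coefficients
\[
A(x)=(v_\xi(x),0)^\top+\bar\mu_\xi-x,\qquad B=0,\qquad C(x)=(I_2,\,-x).
\]
Here $Z$ is the compensated compound Poisson process in $\R^3$ with unit rate and jumps $(y,1)$, $y\sim\mu_\xi$.
Write $P_\xi$ for the law of $X$.

\emph{Step 2: the transition kernel.}
Let $\vp\in C_c^1$. Conditioning on the last jump gives
\[
P_t\vp(x)=e^{-t}\vp(\Phi_t^\xi x)+\int_0^te^{-u}\mu_\xi(\vp\circ\Phi_u^\xi)du .
\]
We have $\p_u(\vp\circ\Phi_u^\xi)=v_\xi\,\p_{x_1}(\vp\circ\Phi_u^\xi)$. Integration by parts in $x_1$ yields
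\[
\frac d{du}\big\{e^{-u}\pi_0(\vp\circ\Phi_u^\xi)\big\}=-e^{-u}\mu_\xi(\vp\circ\Phi_u^\xi).
\]
Therefore
\begin{equation}\label{ker}
P_t(x,\cdot)=\pi_0+e^{-t}\big\{\delta_{\Phi_t^\xi x}-\pi_0\circ(\Phi_t^\xi)^{-1}\big\}.
\end{equation}
In particular, $\pi_0$ is invariant.
Since $|\Phi_t^\xi x-x|\le2t$, the process is exponentially ergodic in every polynomially weighted norm.
Assumptions \ref{A1}--\ref{A4} thus hold for all $q$, with $V\asymp1+|x|$ and $F=U\asymp V^2$.
All the Conditions S$_k$ hold as well.

The measure $\pi_0$ has mean zero, and $\pi_0(|x|^2)=25/3$.
Invariance gives $\pi_0(\operatorname{tr}S)=-2\pi_0(x^\top A)$.
Maximizing $\G_1^0$ and $\G_2^0$, we find
\begin{equation}\label{al}
\al^\star_\xi=-\frac{\pi_0(x^\top A)}{\pi_0(|x|^2)}=1-\frac3{25}\pi_0(x_1v_\xi),\qquad
\gam^\star_\xi=\frac12\pi_0(\operatorname{tr}S)=\frac{25}3\al^\star_\xi .
\end{equation}
These maximizers are unique and nondegenerate.
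They are interior because $|\pi_0(x_1v_\xi)|\le\pi_0(|x_1|)/100=1/50$.
So Assumption \ref{A5} holds, and every $P_\xi$ is smooth.

\emph{Step 3: aliasing.}
Let $\xi'$ be $\xi$ with its $k$-th sign reversed.
On a horizontal line in the $k$-th strip, the flow travels from $x_1$ to $x_1+\ep_k$ in time
\[
\int_{x_1}^{x_1+\ep_k}\big(1+\phi_\xi(y,x_2)\big)dy=\ep_k,
\]
whatever the sign $\xi_k$.
Outside that strip, the flow does not involve $\xi_k$.
Hence $\Phi^\xi_{\ep_k}=\Phi^{\xi'}_{\ep_k}$.
By \eqref{ker}, the sample of size $n_k$ has the same law under $P_\xi$ and $P_{\xi'}$.

Put $\delta=\ep_k^{k+1}$ and $\omega=2\pi/\ep_k$. Then
\[
v_\xi-v_{\xi'}=-2\xi_k\delta\,\Lambda(2^kx_2)\{\sin(\omega x_1)+O(\delta^2)\},\qquad
\int_\R x_1\sin(\omega x_1)\frac{e^{-|x_1|/2}}4dx_1=\frac{8\omega}{(1+4\omega^2)^2}.
\]
The last quantity is of exact order $\ep_k^3$, while $\delta^2=o(\ep_k^3)$.
By \eqref{al}, $|\al^\star_\xi-\al^\star_{\xi'}|\asymp2^{-k}\ep_k^{k+4}$ as $k\to\infty$, uniformly in $\xi$.
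In particular, this distance is at least $2\ep_k^{k+6}$ for large $k$.

\emph{Step 4: choice of one process.}
Let
\[
w_k(\xi)=P_\xi\big(|\check\al_{n_k}-\al^\star_\xi|\ge\ep_k^{k+6}\big).
\]
This is measurable in $\xi$, by \eqref{ker} and the continuity of the flow in $\xi$.
Step 3 gives $w_k(\xi)+w_k(\xi')\ge1$ for large $k$.
Thus the mean of $w_k$ over independent fair signs is at least $1/2$.
By the reverse Fatou lemma, the mean of $\limsup_kw_k$ is also at least $1/2$.
Hence some $\xi$ satisfies $\limsup_kw_k(\xi)\ge1/2$.
Finally, for every $\ep>0$ and all large $k$,
\[
\ep_k^{k+6}\ge T_{n_k}^{-(k+6)/k^2}\ge T_{n_k}^{-\ep}.
\]
The process $P_\xi$ therefore has the required property. \qed

\end{document}
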